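\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathcal E}
\newcommand{\Eb}{\bar{\mathcal E}}
\newcommand{\U}{\mathcal U}
\newcommand{\bN}{\mathbf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gli}{\mathfrak{gl}_\infty}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Classification of two-sided ideals]{Quantum continuous $\gli$: Classification of two-sided ideals}
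\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all two-sided ideals in the central quotients of quantum continuous $\gli$ (the quantum toroidal $\mathfrak{gl}_1$ algebra) with multiplicatively independent parameters. A quotient with nontrivial central charge is simple. For trivial central charge, the annihilators of generic tensor products of vector representations form a family of maximal ideals labeled by triples of non-negative integers, and every nonzero ideal is a finite intersection of members of this family. As an application, we show that the spherical double affine Hecke algebra of type $GL_N$ is obtained from the level $(1,1)$ quotient by imposing one explicit relation.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the ideal structure of the algebra $\E$ introduced in \cite{FFJMM} under the name quantum continuous $\gli$. It depends on parameters $q_1,q_2,q_3$ with $q_1q_2q_3=1$, and is also known as the quantum toroidal $\mathfrak{gl}_1$ algebra or the elliptic Hall algebra. Theorem 5.4 of \cite{FFJMM} gives, for each $N$, a surjection from $\E$ to the spherical double affine Hecke algebra $S\ddot H_N$. One may ask what its kernel is, and which other quotients $\E$ has. We answer both questions, assuming that $q_1$ and $q_2$ are multiplicatively independent.

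The algebra $\E$ has central elements $\psi_0^\pm$, whose values $(l_+,l_-)$ are called the level. If $l_+\ne l_-$, we show that the corresponding central quotient is simple. More generally, this holds for every nontrivial central charge of the algebra with two central elements, roots of unity included (Theorem \ref{simple}).

The remaining case is the quotient $\Eb$ of level $(1,1)$. It has vector representations of three colours, one for each $q_a$. For $\bN=(N_1,N_2,N_3)\in\Z_{\ge0}^3$, let $I_\bN$ be the annihilator of a generic tensor product with $N_a$ factors of colour $a$. Our main result, Theorem \ref{main}, says that the $I_\bN$ are maximal ideals and that
\[
S\longmapsto\bigcap_{\bN\in S}I_\bN
\]
is a bijection from the finite subsets of $\Z_{\ge0}^3$ to the nonzero ideals of $\Eb$. Thus every proper quotient of $\Eb$ is a finite product of the simple algebras $\Eb/I_\bN$.

The algebra $S\ddot H_N$ corresponds to $\bN=(N,0,0)$. By the classification, the ideal generated by a nonzero element is determined by the set of $I_\bN$ containing that element. This leads to the presentation
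\[
S\ddot H_N\simeq\Eb/(\varepsilon_N^+\varepsilon_N^--1),
\]
where $\varepsilon^\pm_N$ are explicit lifts of $(Y_1\cdots Y_N)^{\pm1}$, up to scalars (Theorem \ref{daha}).

Let us recall what was known. The surjections from the elliptic Hall algebra \cite{BS} to $S\ddot H_N$ were constructed in \cite{SV}. Schiffmann \cite{S} identified that algebra with the one given by the relations of \cite{FFJMM}; it follows that the kernels of the maps $\Eb\to S\ddot H_N$ have zero intersection. Di Francesco and Kedem \cite{DK} described the quotient of rank $N$ by means of $(q,t)$-determinants. Jindal and Negu\c t \cite{JN} recently constructed surjections onto $K$-theoretic Coulomb branch algebras of quivers, over the ring of parameters. Truncations labeled by three integers come from the physics of M2 branes, see \cite{AG}, \cite{GR}, \cite{HJ}. Our theorem shows that they are simple and that there are no others.

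There are parallel results for enveloping algebras. Proper quotients have polynomial growth for the Witt algebra \cite{IS} and for loop algebras \cite{BiS}, see also \cite{PS}. Simplicity at nonzero central charge was proved for affine Lie algebras in \cite{BiS} and for the Virasoro algebra in \cite{PT}. We are not aware of an earlier classification of ideals, or a simplicity theorem, for $\E$.

The proof goes as follows. A nonzero ideal forces the eigenvalues of $\psi^\pm(z)$ to be rational functions of bounded degree. Their divisors obey a combinatorial rule on the triangular lattice. From this rule we deduce that the subalgebra generated by $\psi^\pm(z)$ becomes a Harish-Chandra subalgebra, in the sense of \cite{DFO}, in each proper quotient. We then use it together with its image under Miki's automorphism to find all associated primes of the quotient. The use of two commutative subalgebras is modeled on the Harish-Chandra bimodules of \cite{BEG}, and one step is an analogue of the restriction functors of \cite{BE}.

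The sections are arranged as follows.\\
Section \ref{def} contains the definitions and the facts that we quote.\\
Section \ref{rel} produces a relation in every nonzero ideal and proves simplicity.\\
Section \ref{tame} deals with the combinatorics of divisors.\\
Section \ref{wt} is about weight modules.\\
Section \ref{class} completes the classification.\\
Section \ref{sh} applies it to $S\ddot H_N$.\\
Section \ref{further} lists the questions that we leave open.

\section{The algebra and its truncations}\label{def}
In this section we fix the notation and introduce the ideals $I_\bN$.

\subsection{Definition}
Let $\kk$ be an algebraically closed field of characteristic zero (see Remark \ref{field} for other fields). Fix $q_1,q_2,q_3\in\kk^\times$ with $q_1q_2q_3=1$, and assume throughout that
\begin{equation}\label{generic}
q_1^mq_2^n=1\quad\text{only if}\quad m=n=0.
\end{equation}
Put $g(z,w)=\prod_a(z-q_aw)$, $\kappa_r=\prod_a(1-q_a^r)$ and $\delta(z)=\sum_{n\in\Z}z^n$.

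For $c,l\in\kk^\times$ the algebra $\U_{c,l}$ has generators $e_n,f_n$ $(n\in\Z)$ and $p_r$ $(r\ne0)$. Set
\[
e(z)=\sum e_nz^{-n},\quad f(z)=\sum f_nz^{-n},\quad
\psi^\pm(z)=l^{\pm1}\exp\Bigl(-\sum_{r>0}\kappa_{\pm r}p_{\pm r}\frac{z^{\mp r}}r\Bigr).
\]
The relations are
\begin{gather*}
[p_r,p_s]=-r\delta_{r+s,0}(c^r-c^{-r})/\kappa_r,\\
[p_r,e(z)]=c^{-(|r|+r)/2}z^re(z),\qquad [p_r,f(z)]=-c^{(|r|-r)/2}z^rf(z),\\
[e(z),f(w)]=\kappa_1^{-1}\bigl(\delta(cw/z)\psi^+(w)-\delta(cz/w)\psi^-(z)\bigr),\\
g(z,w)e(z)e(w)=-g(w,z)e(w)e(z),\quad g(w,z)f(z)f(w)=-g(z,w)f(w)f(z),\\
\Sym_{z_1,z_2,z_3}z_2z_3^{-1}[x(z_1),[x(z_2),x(z_3)]]=0\qquad(x=e,f).
\end{gather*}
These are the central quotients of the algebra of \cite{FJMM1}, \cite{FJMM2}, with $p_r=-rh_r$. After rescaling $f$ and $\psi^\pm$, the level $(l_+,l_-)$ quotient of $\E$ becomes $\U_{1,l}$ with $l^2=l_+/l_-$. We write $\Eb=\U_{1,1}$.

The algebra $\U_{c,l}$ is graded by $\deg e_n=(1,n)$, $\deg f_n=(-1,n)$, $\deg p_r=(0,r)$. Let $\Ga$ be the subalgebra generated by the $p_r$. By the PBW theorem of \cite{BS}, ordered monomials in the $p_r$ form a basis of $\Ga$.

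Consider the series and the polynomial
\begin{gather*}
W_{n,m}=e(z_1)\cdots e(z_n)f(w_1)\cdots f(w_m),\\
\Delta=\prod_{i<j}(z_i-z_j)g(z_i,z_j)\prod_{i<j}(w_i-w_j)g(w_j,w_i).
\end{gather*}
The series $\Delta W_{n,m}$ is symmetric, by which we mean symmetric in the $z_i$ and in the $w_j$ separately. For a Laurent polynomial $Q(z,w)$ with coefficients in $\Ga$, let $\langle Q\rangle$ be the constant term of $QW_{n,m}$, and let $\sigma(Q)=\Sym(Q/\Delta)$ be the average of $Q/\Delta$ over $S_n\times S_m$. Every element of $\U_{c,l}$ is a finite sum $\sum_{n,m}\langle Q_{n,m}\rangle$.

We use two known facts.
\begin{itemize}
\item[(A)] (\cite{Mi}, \cite{BS}, \cite{S}.) There is an isomorphism $\theta:\U_{c,l}\to\U_{l^{-1},c}$ which takes degree $(m,n)$ to $(n,-m)$ and satisfies $\theta(p_1)=-e_0$, $\theta(p_{-1})=f_0$.
\item[(B)] (\cite{S}, \cite{N}.) The subalgebras generated by the $e_n$ and by the $f_n$ embed in the shuffle algebra. In our notation, $\sigma(Q)=0$ implies $\langle Q\rangle=0$.
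\end{itemize}
For complex parameters satisfying \eqref{generic}, see \cite[Section 2.1 and Proposition 3.1]{FJMM1}. Both facts are defined over $\mathbb Q(q_1,q_2)$, so they hold over $\kk$.

The change $f\mapsto-f$ gives $\U_{c,l}\simeq\U_{c,-l}$. Together with (A), this shows that $\U_{c,l}\simeq\Eb$ whenever $c^2=l^2=1$.

\subsection{Divisors}
Let $c=l=1$, so that $\Ga$ is a polynomial ring. The letter $F$ denotes an algebraically closed extension of $\kk$, and a subscript $F$ means extension of scalars.

A \emph{divisor} is an element $D=\sum D(u)\,u$ of the group ring $\Z[F^\times]$. We call $u$ a \emph{pole} of $D$ if $D(u)>0$. Let $\La\simeq\Z^2$ be the group generated by $q_1,q_2,q_3$. The restriction of $D$ to a coset $C$ of $\La$ is its \emph{$C$-part}. Up to translation it is an element of $\Z\La$.

Whenever $a$ is a colour we write $\{a,a',a''\}=\{1,2,3\}$. The following elements of $\Z\La$ are basic:
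\[
K=\sum_a(q_a-q_a^{-1})=-\prod_a(1-q_a),\qquad
R_a=1+q_a^{-1}-q_{a'}-q_{a''}=(1-q_{a'})(1-q_{a''}).
\]
A translate $xR_a$ is called a \emph{rhombus}. Passing from $D$ to $D\pm uK$ is a \emph{move at $u$}. The two moves
\[
xR_a+xK=xq_aR_a,\qquad xR_a-xq_a^{-1}K=xq_a^{-1}R_a,
\]
made at the poles of the rhombus, are called \emph{slides}.

Suppose that at an $F$-point $\om$ of $\Spec\Ga$ the series $\psi^\pm(z)$ are the expansions at $\infty$ and $0$ of one rational function $\psi_\om(z)$. We then identify $\om$ with a divisor by
\begin{equation}\label{div}
\psi_\om(z)=\prod_u(1-u/z)^{-\om(u)},\qquad p_r(\om)=-\kappa_r^{-1}\sum_u\om(u)u^r.
\end{equation}
A move at $u$ is the shift $p_r\mapsto p_r\pm u^r$. For $\gamma\in\Ga$ we write $\gamma(p\pm z)$ for the result of the substitution $p_r\mapsto p_r\pm z^r$. Then
\begin{equation}\label{shift}
e(z)\gamma=\gamma(p-z)e(z),\qquad f(z)\gamma=\gamma(p+z)f(z).
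\end{equation}
We also put $\xi(z)=\psi^+(z)-\psi^-(z)$.

\subsection{Tensor products of vector representations}
The vector representation $V_a(x)$ has a basis of eigenvectors for $\Ga$ with eigenvalues $xq_a^jR_a$ $(j\in\Z)$. It is given by \cite[Proposition 3.1]{FFJMM} with $q_a$ in place of $q_1$.

Let $\bN\in\Z_{\ge0}^3$ and $n=N_1+N_2+N_3$. Choose colours $a_1,\dots,a_n$ among which $a$ occurs $N_a$ times, and choose $x_1,\dots,x_n\in F$ algebraically independent over $\kk$. The Drinfeld comultiplication makes
\[
V_\bN=V_{a_1}(x_1)\otimes\dots\otimes V_{a_n}(x_n)
\]
an $\Eb_F$-module. See \cite[Section 3.2]{FFJMM}; the construction is the same for factors of different colours. This module has a basis of eigenvectors with eigenvalues
\begin{equation}\label{orbit}
\om_\lambda=\sum_ix_iq_{a_i}^{\lambda_i}R_{a_i}\qquad(\lambda\in\Z^n).
\end{equation}
Let $I_\bN\subset\Eb$ be its annihilator. Let $Z_\bN\subset\Spec\Ga$ be the image of the map $(y_1,\dots,y_n)\mapsto\sum y_iR_{a_i}$ defined on the torus $\mathbb G_m^n$, and let $\fp_\bN\ne0$ be its prime ideal. Then $I_\bN\cap\Ga=\fp_\bN$.

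The sets $Z_\bN$ are pairwise disjoint. Indeed, modulo $1-q_a$ the divisor $\sum y_iR_{a_i}$ equals $R_a\sum_{a_i=a}y_i$. Since $R_a$ is not a zero divisor in $\Z[F^\times/q_a^\Z]$, the divisor determines $N_a$.

\section{Relations in a nonzero ideal}\label{rel}
In this section we show that every nonzero ideal contains a relation of a very simple form, and we draw the first consequences.

\subsection{Words}
Let $I\ne0$ be an ideal of $\U_{c,l}$. We write $X\equiv0$ if all coefficients of the series $X$ lie in $I$. A \emph{word} is a product, in distinct variables, of the letters $e,f,\psi^+$ and, when $c=1$, $\xi$. Any two letters satisfy an exchange relation
\begin{equation}\label{exch}
\alpha(z,w)x(z)y(w)=\beta(z,w)y(w)x(z)
\end{equation}
with nonzero scalar polynomials $\alpha,\beta$. For $e$ and $f$ one can take $\alpha=\beta=(z-cw)(w-cz)$.

\begin{lem}\label{word}
There are a word $W$ in the letters $e,f$ and a nonzero Laurent polynomial $Q$ with scalar coefficients such that $QW\equiv0$.
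\end{lem}
\begin{proof}
Let $\mathcal P=\kk[\eta_r\mid r\neq0]$ act on $\U_{c,l}$ by $\eta_r=\operatorname{ad}p_r$. Let it act on $\Ga\otimes\kk(z,w)$ by $\eta_r=\operatorname{ad}p_r\otimes1+1\otimes s_r$, where
\[
s_r=c^{-(|r|+r)/2}\sum_{i=1}^nz_i^r-c^{(|r|-r)/2}\sum_{j=1}^mw_j^r.
\]
The maps $\langle\ \rangle$ and $\sigma$ commute with $\mathcal P$. An element $\varphi\in\mathcal P$ acts as multiplication by $\varphi(s)$, plus terms which lower the degree in the $p_r$. Let $\fs_{n,m}$ be the prime ideal of all $\varphi$ with $\varphi(s)=0$.

We recall two properties of hook Schur functions (\cite{BR}, \cite[I.3, Example 23]{Mac}). First, the algebra generated by $\sum z_i^r-\sum w_j^r$ $(r>0)$ contains all symmetric polynomials divisible by $\prod(z_i-w_j)$. We apply this, after rescaling, to the variables and to their inverses. It follows that the ring $\{\varphi(s)\}$ contains a nonzero ideal of the ring of symmetric Laurent polynomials. Second, the hook Schur function of a rectangle with $n'+1$ rows and $m'+1$ columns vanishes exactly when $n\le n'$ and $m\le m'$. Hence $\fs_{n',m'}\subset\fs_{n,m}$ only if $n\le n'$ and $m\le m'$.

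Take a nonzero element $\sum\langle Q_{n,m}\rangle$ of $I$. By (B) we may drop the terms with $\sigma(Q_{n,m})=0$. Choose a remaining term with $n+m$ maximal. Some $\varphi\notin\fs_{n,m}$ kills all the other terms. We thus find $Q$ with $\langle Q\rangle\in I$ and $P=\sigma(Q)\ne0$. Choose such a $Q$ with $P$ of least degree in the $p_r$. Then $\fs_{n,m}P=0$.

We claim that $\varphi P=\varphi(s)P$ for all $\varphi\in\mathcal P$. For $r$ greater than some $r_0$, the element $\eta_r$ acts on $\mathcal PP$ as multiplication by $s_r$. The sequence $(s_r)_{r>0}$ satisfies a linear recurrence whose coefficients are rational in the $s_r$ with $r>r_0$. So these $s_r$ generate the field of all symmetric rational functions. Therefore $\alpha\varphi-\beta\in\fs_{n,m}$ for some $\alpha,\beta\in\kk[\eta_r\mid r>r_0]$ with $\alpha(s)\ne0$. This gives $\alpha(s)\,\varphi P=\beta(s)P$, and the claim follows.

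By (B) we get $\langle\varphi(s)Q\rangle=\langle\varphi Q\rangle\in I$. Hence there is a symmetric polynomial $\Theta\ne0$, divisible by $\Delta$, such that $\langle\mu\Theta Q\rangle\in I$ for all symmetric Laurent polynomials $\mu$. Since $\Delta W_{n,m}$ is symmetric, this means that $\Theta P\Delta W_{n,m}\equiv0$.

We now have a relation $QW\equiv0$ with $Q\ne0$ and with coefficients in $\Ga$. Suppose that $Q$ has positive degree in the $p_r$. For a new variable $u$ we have $e(u)Q=Q'e(u)$, where $Q'$ is obtained from $Q$ by $p_r\mapsto p_r-c^{-(|r|+r)/2}u^r$. So $Q'e(u)W\equiv0$. From $QWe(u)\equiv0$ and \eqref{exch} we get $\beta Qe(u)W\equiv0$ for a scalar polynomial $\beta\neq0$. Thus $\beta(Q'-Q)e(u)W\equiv0$. The polynomial $Q'-Q$ is nonzero and has smaller degree in the $p_r$. Induction finishes the proof.
\end{proof}

\begin{lem}\label{cartan}
There is a nonzero scalar Laurent polynomial $Q$ such that
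\[
Q\,\psi^+(u_1)\cdots\psi^+(u_k)\equiv0\ \text{ if }c^2\ne1,\qquad
Q\,\xi(u_1)\cdots\xi(u_k)\equiv0\ \text{ if }c=1.
\]
\end{lem}
\begin{proof}
We replace the letters $e,f$ in Lemma \ref{word} one at a time. Using \eqref{exch}, bring such a letter to the right end, say $QW'e(z)\equiv0$. Multiply by $f(w)$ on the right. Also multiply by $f(w)$ on the left and move it through $W'$. Subtracting, we get
\[
\beta QW'[e(z),f(w)]\equiv0,
\]
where $\beta\ne0$ does not depend on $z$. If $c=1$, this gives $\beta\,Q|_{z=w}W'\xi(w)\equiv0$. If $c^2\ne1$, we multiply by $w-cz$ to remove the second delta function, and obtain $\beta\,Q|_{z=cw}W'\psi^+(w)\equiv0$. The letter $f$ is treated in the same way.
\end{proof}

\begin{thm}\label{simple}
The algebra $\U_{c,l}$ is simple unless $c^2=l^2=1$. In particular, the quotient of $\E$ of level $(l_+,l_-)$ is simple if $l_+\ne l_-$.
\end{thm}
\begin{proof}
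By (A) we may assume that $c^2\ne1$. In Lemma \ref{cartan}, take the coefficient of the lexicographically highest monomial of $Q$. It is a nonzero scalar, and it lies in $I$.
\end{proof}

\subsection{Level $(1,1)$}
From now on $c=l=1$.

\begin{lem}\label{graded}
Every ideal of $\Eb$ is $\Z^2$-graded. If $M$ is a finite-dimensional $\Eb$-module, then all eigenvalues of the $p_r$ on $M$ are zero.
\end{lem}
\begin{proof}
Now $\fs_{n,m}$ kills $\langle Q_{n,m}\rangle$. We show that $\fs_{n,m}+\fs_{n',m'}=\mathcal P$ if $n-m\ne n'-m'$. Let $(s_r)_{r\ne0}$ be a common zero of the two ideals. The matrix $(s_{i+j})_{i,j\in\Z}$ has finite rank if we put $s_0=n-m$, and also if we put $s_0=n'-m'$. This is impossible, because the difference of these two matrices has infinite rank.

By the Chinese remainder theorem, every ideal is homogeneous for the first degree. By (A) the same holds for the second degree. Applying this to the annihilator of $M$, we see that the finite set of joint eigenvalues of the $p_r$ is stable under $p_r\mapsto t^rp_r$ for all $t\in\kk^\times$.
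\end{proof}

For a nonzero proper ideal $I$ we put
\[
B=\Eb/I,\qquad \fa=I\cap\Ga,\qquad Z=V(\fa)\subset\Spec\Ga.
\]

\begin{lem}\label{rule}
There is a number $d$, independent of $F$, such that every $\om\in Z(F)$ is a divisor with $\sum_u|\om(u)|\le d$. If $u$ is a pole of $\om$, then at least one of the points $\om\pm uK$ lies in $Z(F)$.
\end{lem}
\begin{proof}
Let $J\subset F[u^{\pm1}]$ be the annihilator of the series $\xi(u)$ evaluated at $\om$. By Lemma \ref{cartan}, $Q$ vanishes in $(F[u^{\pm1}]/J)^{\otimes k}$. Multiplying by a monomial, we may take $Q$ to be a polynomial, of degree $d_0$ say. Then $\dim F[u^{\pm1}]/J\le d_0$, for otherwise $1,u,\dots,u^{d_0}$ would be independent modulo $J$. So $\psi^\pm$ are expansions of a rational function with at most $d_0$ poles, counted with multiplicity. Take $d=2d_0$.

Let $\gamma,\gamma'\in\fa$. By \eqref{shift} we have $\gamma(p-z)e(z)\equiv0$ and $\gamma'(p+w)f(w)\equiv0$. Hence $\gamma(p-z)\gamma'(p+w)[e(z),f(w)]\equiv0$, that is,
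\begin{equation}\label{ann}
\gamma(p-z)\gamma'(p+z)\,\xi(z)\equiv0.
\end{equation}
At a pole $u$ of $\om$ this gives $\gamma(\om-uK)\gamma'(\om+uK)=0$ for all $\gamma,\gamma'\in\fa$.
\end{proof}

\section{Tame divisors}\label{tame}
In this section we study the rule of Lemma \ref{rule} on the lattice $\La$, which we equip with a Euclidean metric.

Call a set $\mathcal X\subset\Z\La$ \emph{stable} if, for each $D\in\mathcal X$ and each pole $u$ of $D$, at least one of $D\pm uK$ lies in $\mathcal X$. A divisor is \emph{$d$-tame} if it lies in a stable set whose members satisfy $\sum|D(u)|\le d$. It is \emph{tame} if it is $d$-tame for some $d$. Rhombi are tame. By Lemma \ref{rule}, all $C$-parts of points of $Z$ are $d$-tame.

\subsection{Rows}
There are six homomorphisms $\ell:\La\to\Z$ whose values at $q_1,q_2,q_3$ are $0,1,-1$ in some order. We say that $\ell$ has type $a$ if $\ell(q_a)=0$. The fibres of $\ell$ are called \emph{rows}. A row is \emph{occupied} by $D$ if it meets the support of $D$, and a \emph{row sum} is the sum of $D(u)$ over a row. The row sums of type $a$ all vanish if and only if $1-q_a$ divides $D$. So all row sums of all types vanish if and only if $K$ divides $D$.

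The divisor $K$ has one coefficient $1$ and one coefficient $-1$ in each of the rows $-1,0,1$. In particular, moves preserve row sums.

Suppose that $D$ lies in a stable set, that row $j$ contains a pole, and that rows $j+1,\dots,j+k$ are empty. A move at this pole creates a pole in row $j+1$, and we can repeat. After $k$ moves within the stable set, row $j+k$ is occupied, and only the rows $j-1,\dots,j+k$ have changed. We call this \emph{pushing}.

\begin{lem}\label{top}
For each $\ell$, the highest nonzero row sum of a tame divisor, if there is one, is negative.
\end{lem}
\begin{proof}
Suppose that it is positive and lies in row $j_0$. Then, after any moves, row $j_0$ is occupied and every occupied row $j\ge j_0$ contains a pole. We prove the following by induction on $n$: for every $k$, one can reach by moves within the stable set a divisor with an occupied row $j\ge j_0$, then $k$ empty rows, and at least $n$ occupied rows above these.

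For $n=0$ take the highest occupied row. For the induction step, start with $k'\gg k$ empty rows and push through them. At most $d$ rows are occupied, so there are $k$ consecutive empty rows between rows $j_0$ and $j+k'$. Above them lie row $j+k'$ and the $n$ earlier rows. For $n>d$ we get a contradiction.
\end{proof}

Thus highest row sums cannot cancel:
\begin{equation}\label{nocancel}
\parbox{0.85\textwidth}{in a sum of tame divisors, the highest row with nonzero sum is the highest of the corresponding rows of the summands.}
\end{equation}

\begin{lem}\label{limit}
Let $D_k$ be a sequence of $d$-tame divisors. After passing to a subsequence, $D_k=\sum_{i=1}^st_{ik}P_i$, where the $P_i$ are fixed nonzero divisors, $t_{ik}\in\La$, and $t_{ik}/t_{jk}\to\infty$ for $i\ne j$. Each $P_i$ is $d$-tame, and it is $(d-1)$-tame if $s\ge2$.
\end{lem}
\begin{proof}
The decomposition exists because the supports have bounded size. Translate so that $t_{ik}=1$, and write $D_k=P_i+D_k'$. Consider the set of all $P$ such that $P+D_k'$ is $d$-tame for infinitely many $k$. Since the support of $D'_k$ goes to infinity, this set is stable. Its members satisfy $\sum|P(u)|\le d$, with strict inequality if $s\ge 2$.
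\end{proof}

\begin{lem}\label{notK}
A nonempty sum of nonzero tame divisors is not divisible by $K$. In particular, it is not zero.
\end{lem}
\begin{proof}
By \eqref{nocancel} it suffices to treat a single divisor. Let $D\ne0$ be a $d$-tame multiple of $K$, with $d$ minimal. Its highest and lowest occupied rows differ by at least $2$, and the highest contains a pole. Pushing gives multiples $D_k$ of $K$ whose lowest row is fixed and whose highest row tends to infinity. So $s\ge2$ in Lemma \ref{limit}. By \eqref{nocancel}, each $P_i$ is divisible by $K$. This contradicts the minimality of $d$.
\end{proof}

\subsection{Rhombi}
\begin{lem}\label{positive}
Let $AR_a$ be tame, where $0\ne A\in\Z\La$. Then the coefficients of $A$ in its highest and lowest occupied rows of type $a$ are non-negative.
\end{lem}
\begin{proof}
The highest occupied row of $AR_a$ is a translate of that of $-A$. Suppose that it contains a pole. Push it to infinity and apply Lemma \ref{limit}. By \eqref{nocancel}, the row sums of types $a',a''$ vanish for every $P_i$. For some $i$ the numbers $\ell(t_{ik})$ are unbounded above. The row sums of $D_k$ do not depend on $k$, so by \eqref{nocancel} the row sums of type $a$ also vanish for this $P_i$. This contradicts Lemma \ref{notK}. For the lowest row, use $-\ell$.
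\end{proof}

\begin{lem}\label{slide}
For each $d$ there is $\rho$ with the following property. Let $D=\sum t_iR_{a_i}$ be a sum, possibly empty, in which the points $t_i\in\La$ are at mutual distances greater than $\rho$. If $D\pm uK$ is $d$-tame, then this move is a slide of one of the rhombi.
\end{lem}
\begin{proof}
We may assume that $u=1$. If there were counterexamples with $\rho\to\infty$, then Lemma \ref{limit} would give a tame divisor $\pm K$, or a tame divisor $tR_a\pm K$ for which the move is not a slide. The first is excluded by Lemma \ref{notK}.

The second equals $AR_a$ with $A=t\pm(q_a-1)$. By Lemma \ref{positive}, $t$ lies in the same row of type $a$ as $1$, and $A$ has no negative coefficient. So either $t=1$ and the sign is $+$, or $t=q_a$ and the sign is $-$. Both moves are slides.
\end{proof}

\begin{lem}\label{rigid}
Let $\mathcal X$ be an infinite stable set of nonzero $d$-tame divisors, all congruent modulo $K$, whose supports have bounded diameter. Then every member of $\mathcal X$ is a rhombus.
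\end{lem}
\begin{proof}
The set $\mathcal X$ contains two divisors $D$ and $tD$ with $t\ne1$. They have the same row sums, so the row sums vanish whenever $\ell(t)\ne0$. This happens for at least two types $a',a''$. Hence every member of $\mathcal X$ has the form $AR_a$.

For $\ell$ of type $a'$ or $a''$, the highest occupied row $j$ of $AR_a$ contains a pole. Pushing does not change the rows below $j-1$. Since the diameters are bounded, those rows are empty. As $R_a$ itself occupies two rows, $A$ occupies one row of type $a'$ and one of type $a''$. So $A=mx$ with $x\in\La$, and $m>0$ by Lemma \ref{positive}.

A move at the pole $x$ replaces $A$ by $mx\pm x(q_a-1)$. For some choice of sign this must again be supported at one point. Hence $m=1$.
\end{proof}

\section{Weight modules}\label{wt}
In this section $I$ is a nonzero proper ideal of $\Eb$. We prove a finiteness property of $B=\Eb/I$, and then describe the weights of $B$-modules.

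\subsection{Finiteness}
For a list $\mathbf D=(D_1,\dots,D_s)$ of nonzero tame divisors, define $\phi_{\mathbf D}:\mathbb G_m^s\to\Spec\Ga$ by $x\mapsto\sum x_jD_j$, using the second formula in \eqref{div}. The next argument is the usual one for generalized power sums, compare \cite{SeV}.

\begin{lem}\label{finite}
The map $\phi_{\mathbf D}$ is finite. For two lists $\mathbf D,\mathbf D'$ and either sign, the scheme of triples $(x,x',z)$ with $\phi_{\mathbf D}(x)\pm zK=\phi_{\mathbf D'}(x')$ is finite over $\Spec\Ga$ via $\phi_{\mathbf D}(x)$.
\end{lem}
\begin{proof}
The coordinates $p_r$ with $r>0$ give homogeneous polynomials in $x,x',z$. Allow the variables to vanish. Suppose that these coordinates are zero for $\sum x_jD_j$ and for $\sum x'_jD'_j\mp zK$. A divisor is determined by its positive power sums. So Lemma \ref{notK}, applied in each coset, gives $x=0$ and $x'=0$, and then $z=0$. By the graded Nakayama lemma, the variables are integral over $\Ga$ in both situations. The coordinates with $r<0$ give the same for their inverses.
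\end{proof}

In particular, $Z_\bN$ is closed and has dimension $N_1+N_2+N_3$. Call two points of $Z(F)$ \emph{linked} if they are joined by a sequence of moves inside $Z(F)$.

\begin{prop}\label{HC}
The algebra $\Ga/\fa$ is finitely generated. For $b\in B$, the bimodule $\Ga b\Ga$ is finitely generated over $\Ga$ on each side, and its support consists of pairs of linked points. Linked points have the same transcendence degree over any subfield containing $\kk$.
\end{prop}
\begin{proof}
By Lemma \ref{rule}, $Z$ is the image of a closed subset of a torus, with the zeros and poles as coordinates. So $Z$ has finitely many irreducible components. The generic point of each lies in the image of some $\phi_{\mathbf D}$, and this image is closed. Hence finitely many of these images cover $Z$.

Let $S^\pm$ be the quotient of $\Ga[z^{\pm1}]$ by the elements $\gamma$ and $\gamma(p\pm z)$, for $\gamma\in\fa$. By Lemma \ref{finite}, some monic polynomial in $z$ with coefficients in $\Ga$ vanishes at all points of $\Spec S^\pm$. A power of it is zero in $S^\pm$. The same is true for $z^{-1}$. So $S^\pm$ is finite over $\Ga$, which proves the last assertion.

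By \eqref{ann}, the series $\xi(z)$ is killed in $B$ by a monic polynomial in $z$ and by a monic polynomial in $z^{-1}$. Finitely many coefficients of $\xi$, together with the coefficients of these two polynomials, therefore generate $\Ga/\fa$.

By \eqref{shift}, the bimodule $\sum_n\Ga e_n\subset B$ is a cyclic $S^-$-module. The shift of $p$ by $z$ identifies $S^-$ with $S^+$, so this bimodule is finitely generated on both sides. Its support consists of pairs which differ by one move. The same holds for $\sum_n\Ga f_n$. Every $b$ lies in a finite sum of products of these bimodules, and $\Ga/\fa$ is noetherian.
\end{proof}

We shall also use the following observation. Generic points of one irreducible variety are conjugate, so their divisors have the same shape. Hence:
\begin{equation}\label{diam}
\parbox{0.85\textwidth}{the $C$-parts of the generic points of finitely many irreducible subvarieties of $Z$ have supports of bounded diameter.}
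\end{equation}

\subsection{Weights}
A \emph{weight module} is a $B_F$-module on which $\Ga_F$ acts locally finitely. It is a direct sum of generalized eigenspaces $M_\om$, and the points $\om\in Z(F)$ with $M_\om\ne0$ are its \emph{weights}.

Since $S^\pm$ is finite over $\Ga$, the series $e(z)v$, $f(z)v$, $\xi(z)v$ are killed by nonzero scalar polynomials in $z$, for each $v\in M$. So we can write $e(z)=\sum_ue^u(z)$, where $e^u(z)v$ is killed by a power of $z-u$, and likewise for $f$ and $\xi$. The coefficients of $e^u$ map $M_\om$ to $M_{\om+uK}$, and those of $f^u$ map $M_\om$ to $M_{\om-uK}$. Moreover,
\begin{equation}\label{local}
[e^u(z),f^{u'}(w)]=\delta_{u,u'}\kappa_1^{-1}\delta(z/w)\xi^u(z).
\end{equation}

On a finite-dimensional $\Ga_F$-stable subspace, $\psi^\pm(z)$ are expansions of an operator-valued rational function $\psi(z)$. The coefficient $\xi^u_n$ is the residue of $z^{n-1}\psi(z)$ at $u$, and it acts as an element of $\Ga_F$. We note two consequences of \eqref{local}.
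\begin{itemize}
\item[(W1)] If $v$ is an eigenvector of weight $\om$ and $u$ is a pole of $\om$, then $e^u(z)v\ne0$ or $f^u(z)v\ne0$.
\item[(W2)] If $\om(u)=1$ and $\om-uK$ is not a weight, then $f^u_0e^u_0$ is invertible on $M_\om$. If $\om(u)=1$ and $\om+uK$ is not a weight, then $e^u_0f^u_0$ is invertible on $M_\om$.
\end{itemize}

Let $v$ be an eigenvector of weight $\om$ and let $C$ be a coset. Denote by $M_C$ the space generated from $v$ by the coefficients of $e^u,f^u$ with $u\in C$. It is $\Ga_F$-stable.

\begin{lem}\label{restrict}
Suppose that $M_C$ has finitely many weights and that $\sum_{u\in C}\om(u)\ge0$. Then the $C$-part of $\om$ is zero.
\end{lem}
\begin{proof}
By \eqref{local}, $M_C$ is spanned by the coefficients of the series
\begin{equation}\label{mon}
e^{u_1}(z_1)\cdots e^{u_n}(z_n)f^{u'_1}(w_1)\cdots f^{u'_m}(w_m)v.
\end{equation}
Only finitely many of them are nonzero, since there are finitely many weights. So $\dim M_C<\infty$.

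Put $\chi(z)=\prod_{u\notin C}(1-u/z)^{-\om(u)}$ and $\psi'(z)=\psi(z)/\chi(z)$. Let $G(z,w)=-g(w,z)/g(z,w)$. The operator $\psi'(z)$ acts on \eqref{mon} as multiplication by
\[
\prod_{u\in C}(1-u/z)^{-\om(u)}\prod_iG(z,z_i)\prod_jG(z,w_j)^{-1}.
\]
Therefore $\psi'$ has poles only in $C$, we have $\psi'(\infty)=1$, and $\psi'(0)$ is a scalar. This scalar is zero if $\sum_{u\in C}\om(u)>0$.

Define operators on $M_C$ by $e'(z)=\sum_{u\in C}e^u(z)$ and $f'(z)=\chi(z)^{-1}\sum_{u\in C}f^u(z)$. By \eqref{local},
\[
[e'(z),f'(w)]=\kappa_1^{-1}\delta(z/w)\bigl(\psi'^+(z)-\psi'^-(z)\bigr).
\]
The trace of $[e'_0,f'_0]$ is zero, so $\psi'(0)=1$. By the Chinese remainder theorem, $e'(z)$ and $f'(z)$ are obtained on $M_C$ by multiplying $e(z)$ and $f(z)$ by scalar Laurent polynomials. So $e',f',\psi'$ satisfy the other defining relations too, and $M_C$ is a finite-dimensional $\Eb_F$-module. By Lemma \ref{graded}, $\psi'(z)v=v$.
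\end{proof}

\begin{prop}\label{closure}
Let $M\ne0$ be a weight module, and let $Y\subset Z_F$ be the Zariski closure of its set of weights. Every component of $Y$ of maximal dimension is of the form $(Z_\bN)_F$.
\end{prop}
\begin{proof}
Let $Y_0$ be such a component. The weights lying in $Y_0$ are dense in it. Choose an ultrafilter on this set of weights which contains the complement of every proper closed subset of $Y_0$. Let $F^*$ and $M^*$ be the corresponding ultrapowers.

Choosing an eigenvector for each weight, we get an eigenvector $v\in M^*$ whose weight $\om$ is a generic point of $Y_0$ over $F$. By Proposition \ref{HC}, $M'=B_{F^*}v$ is a weight module whose weights are linked to $\om$. Since $\Ga/\fa$ is finitely generated, every eigenvector in $M^*$ is represented by a family of eigenvectors in $M$. So the weights of $M'$ lie in $Y(F^*)$. They have transcendence degree $\dim Y$ over $F$, and hence are generic points of components of $Y$. By \eqref{diam} over $F$, the diameters of their $C$-parts are bounded.

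Let $C$ be a coset for which the $C$-part $D$ of $\om$ is nonzero. By (W1), the $C$-parts of the weights of $M'_C$ form a stable set. They are congruent to $D$ modulo $K$, so they are nonzero by Lemma \ref{notK}. If this set is infinite, then $D$ is a rhombus by Lemma \ref{rigid}. If it is finite, then $\sum D(u)<0$ by Lemma \ref{restrict}. The coefficients of $\om$ add up to zero, and so do those of a rhombus. Hence the second case does not occur.

Thus $\om=\sum x_iR_{a_i}$ with the $x_i$ in distinct cosets. By (W1) and Lemma \ref{slide}, all the divisors $\sum x_iq_{a_i}^{\lambda_i}R_{a_i}$ are weights of $M'$. They are dense in the corresponding $(Z_\bN)_{F^*}$. So $Y_0\subset(Z_\bN)_F\subset Y$, and the first inclusion is an equality.
\end{proof}

\subsection{Generic weights}
\begin{prop}\label{gen}
Let $x_1,\dots,x_n$ be algebraically independent over $\kk$. Let $M\ne0$ be a weight module all of whose weights are of the form \eqref{orbit}. Then the annihilator of $M$ in $\Eb$ is $I_\bN$. The algebra $\Eb/I_\bN$ is a domain.
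\end{prop}
\begin{proof}
Write $M_\lambda$ for the space of weight $\om_\lambda$, and put $u_i=x_iq_{a_i}^{\lambda_i}$. On $M_\lambda$, the only nonzero series among the $e^u,f^u$ are $e^{u_i}$ and $f^{u_i/q_{a_i}}$. By (W2), the maps
\[
E_i=e^{u_i}_0:M_\lambda\to M_{\lambda+\mathbf 1_i},\qquad F_i=f_0^{u_i}:M_{\lambda+\mathbf 1_i}\to M_\lambda
\]
are bijective. Define $X_i=(\xi_0^{u_i})^{-1}\xi^{u_i}_1$ on $M_\lambda$.

By \eqref{local}, $f^{u_i}_me^{u_i}_k=-\kappa_1^{-1}\xi^{u_i}_{m+k}$ on $M_\lambda$. Taking $(m,k)=(1,0)$ gives $f_1^{u_i}=X_iF_i$. It follows that $\xi^{u_i}_{k+1}=X_i\xi^{u_i}_k$ for all $k$, and then
\begin{equation}\label{modes}
e^{u_i}_k=E_iX_i^k,\qquad f^{u_i}_k=X_i^kF_i.
\end{equation}
In particular, $(z-X_i)\xi^{u_i}(z)=0$. In the same way, $\xi^{u_i/q_{a_i}}(z)$ is killed by $z-X_i^-$ for some operator $X_i^-$. All other $\xi^u$ vanish on $M_\lambda$.

On a finite-dimensional $\Ga_F$-stable subspace of $M_\lambda$, the image of $\Ga_F$ is a local artinian algebra. By Hensel's lemma, over this algebra
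\[
\psi(z)=\prod_i\frac{(z-X_i')(z-X_i'')}{(z-X_i)(z-X_i^-)},
\]
where $X_i',X_i''$ have the eigenvalues $q_{a_i'}u_i$, $q_{a_i''}u_i$. From \eqref{modes} we get
\begin{equation}\label{conj}
E_i^{-1}\psi(z)E_i=\psi(z)\prod_{a=1}^3\frac{z-q_a^{-1}X_i}{z-q_aX_i}.
\end{equation}
The left hand side has no poles at $q_{a_i'}u_i$, $q_{a_i''}u_i$ or $u_i/q_{a_i}$. This forces $X_i'=q_{a_i'}X_i$, $X_i''=q_{a_i''}X_i$ and $X_i^-=X_i/q_{a_i}$. Therefore
\begin{equation}\label{pr}
p_r=\sum_i\frac{X_i^r}{q_{a_i}^r-1}.
\end{equation}
Comparing the remaining poles in \eqref{conj}, and using the quadratic relation for $e(z)$, we find
\begin{equation}\label{D}
X_jE_i=q_{a_i}^{\delta_{ij}}E_iX_j,\qquad E_iE_j\,g(X_i,X_j)=-E_jE_i\,g(X_j,X_i)\quad(i\ne j).
\end{equation}
Finally, $F_i=r_i(X)E_i^{-1}$, where $r_i$ is the residue of $-\kappa_1^{-1}\psi(z)/z$ at $z=X_i$. This rational function does not depend on $M$.

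The $X_i$ commute, and every nonzero polynomial in them over $\kk$ is invertible on $M$. So $M$ is a module over the algebra $\mathcal D$ generated by the field $\kk(X_1,\dots,X_n)$ and by invertible elements $E_i$, subject to \eqref{D}. The monomials $E^\lambda$ span $\mathcal D$ over this field and induce distinct automorphisms of it. By Dedekind's argument they are linearly independent on every nonzero $\mathcal D$-module. Hence $\mathcal D$ acts faithfully on $M$. It is a crossed product of a field with $\Z^n$, so it is a domain.

The generators of $\Eb$ act by elements of $\mathcal D$ which do not depend on $M$. The same argument applies to $V_\bN$. So $M$ and $V_\bN$ have the same annihilator, and $\Eb/I_\bN$ embeds in $\mathcal D$.
\end{proof}

\section{Ideals at level $(1,1)$}\label{class}
In this section we prove the main theorem. The remaining difficulty is that $B$ could have components or torsion supported on smaller varieties. We exclude this with the help of the subalgebra $\Ga'=\theta(\Ga)$, which contains $e_0$ and $f_0$.

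\begin{prop}\label{ass}
Every associated prime of $B$ as a right $\Ga$-module is one of the $\fp_\bN$.
\end{prop}
\begin{proof}
Let $\fp$ be the right annihilator in $\Ga$ of an element $b\in B$, and suppose that $\fp$ is prime. Put $m=\dim V(\fp)$. Let $F$ be the algebraic closure of the fraction field of $\Ga/\fp$, and let $\om^\circ\in Z(F)$ be the resulting generic point. The module
\[
M=Bb\Ga\otimes_\Ga F
\]
is nonzero, since $b\Ga\simeq\Ga/\fp$. By Proposition \ref{HC} it is a weight module. Its weights are linked to $\om^\circ$, so they have transcendence degree $m$ over $\kk$. The same proposition shows that the left annihilator in $\Ga$ of any $b'\in Bb\Ga$ defines a variety of dimension at most $m$.

Now apply Proposition \ref{HC} to the ideal $\theta^{-1}(I)$. It shows that $\Ga'b'\Ga'$ is a noetherian right $\Ga'$-module. So all the elements $e_0^kb'$ and $f_0^kb'$ lie in the right $\Ga'$-module generated by finitely many of them. Left and right multiplications commute. Hence for every $v\in M$ there is an ideal $\fb\subset\Ga$ such that
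\begin{equation}\label{uniform}
\dim V(\fb)\le m,\qquad \fb\,e_0^kv=\fb\,f_0^kv=0\quad\text{for all }k\ge0.
\end{equation}

By Proposition \ref{closure}, the weights of $M$ include a dense subset of some $(Z_\bN)_F$. So there is a weight $\om=\sum_{i=1}^nx_iR_{a_i}$ in which any two $x_i$ from the same coset are as far apart as we wish. Take $0\ne v\in M_\om$, and let $\fb$ be as in \eqref{uniform}.

Fix a real linear function $h$ on $\La$ which is nonzero at $q_1,q_2,q_3$. Let $C$ be a coset containing some of the points $x_j$, and let $x_i$ be one of them with the largest value of $h$. Let $\om_k$ be obtained by sliding the $i$-th rhombus $k$ times in the direction in which $h$ increases. Its distance from another rhombus in $C$ is then at least a positive constant times $k$. It is also at least the initial distance minus a constant times $k$. So, if the initial distances are large enough, Lemma \ref{slide} applies to every $\om_k$.

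Suppose that the slides are made by $e$; the case of $f$ is the same. We have $\om_k=\om+(u_1+\dots+u_k)K$ with $u_j=x_iq_{a_i}^{j-1}$. Any $k$ moves with sign $+$ leading from $\om$ to $\om_k$ are made at $u_1,\dots,u_k$. By Lemma \ref{slide}, they stay in $Z$ only if they are made in this order. So the component of $e_0^kv$ in $M_{\om_k}$ is $e_0^{u_k}\cdots e_0^{u_1}v$. It is nonzero by (W2) and Lemma \ref{slide}.

By \eqref{uniform}, all the $\om_k$ lie in $V(\fb)$. They have transcendence degree $m$, so they are generic points of components of $V(\fb)\cap Z$. If $C$ contained another $x_j$, the diameters of their $C$-parts would be unbounded, contrary to \eqref{diam}. Thus the $x_i$ lie in distinct cosets, and the argument above applies to every $i$.

Let $X\subset\mathbb G_m^n$ be the closure over $\kk$ of the point $(x_1,\dots,x_n)$. By Lemma \ref{finite}, $\dim X=m$, and the preimage of $V(\fb)$ in $\mathbb G_m^n$ has dimension at most $m$. Let $\tau_i$ multiply the $i$-th coordinate by $q_{a_i}^{\pm1}$, with the sign chosen above. All the varieties $\tau_i^kX$ $(k\ge0)$ lie in this preimage, so $\tau_i^kX=X$ for some $k>0$. This holds for every $i$, and no $q_a$ is a root of unity. Hence $X=\mathbb G_m^n$.

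So $\om$ is a generic point of $Z_\bN$. By Lemma \ref{slide}, every point linked to $\om$ is obtained from it by slides. In particular, $\om^\circ$ is a generic point of $Z_\bN$, and $\fp=\fp_\bN$.
\end{proof}

\begin{thm}\label{main}
Assume \eqref{generic}. The ideals $I_\bN$ $(\bN\in\Z_{\ge0}^3)$ are distinct maximal ideals of $\Eb$. Every nonzero ideal $I$ of $\Eb$ is contained in only finitely many of them, and
\[
I=\bigcap_{I_\bN\supset I}I_\bN,\qquad \Eb/I\simeq\prod_{I_\bN\supset I}\Eb/I_\bN.
\]
Each $\Eb/I_\bN$ is a simple domain.
\end{thm}
\begin{proof}
Let $I$ be nonzero and proper. By Lemma \ref{rule}, $Z$ contains only finitely many $Z_\bN$. So $I$ lies in only finitely many $I_\bN$.

The minimal primes of $\fa$ are associated primes of $B$. By Proposition \ref{ass}, $Z$ is therefore a union of some of the disjoint varieties $Z_\bN$, and the associated primes of $B$ are exactly the corresponding $\fp_\bN$. Let $O_\bN$ be the localization of $\Ga/\fa$ at such a prime. It is artinian, and the map of left $B$-modules
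\[
B\longrightarrow\bigoplus_{Z_\bN\subset Z}B\otimes_\Ga O_\bN
\]
is injective.

Choose a coefficient field in $O_\bN$ containing $\kk$, and extend scalars from it to its algebraic closure. Then $B\otimes_\Ga O_\bN$ becomes a nonzero weight module whose weights are linked to a generic point of $Z_\bN$. By Lemma \ref{slide} they have the form \eqref{orbit}. By Proposition \ref{gen} its annihilator is $I_\bN$. Hence $I=\bigcap_{Z_\bN\subset Z}I_\bN$.

If $I\supset I_\bN$, then $Z\subset Z_\bN$, and so $I=I_\bN$. Thus $I_\bN$ is maximal. These ideals are distinct because $I_\bN\cap\Ga=\fp_\bN$. The Chinese remainder theorem gives the product decomposition.
\end{proof}

\begin{rem}\label{field}
By \eqref{modes}--\eqref{D}, the ideals $I_\bN$ are defined over $\mathbb Q(q_1,q_2)$. An ideal is recovered from its extension to the algebraic closure by intersecting with the original algebra. So Theorems \ref{simple} and \ref{main} hold over every field of characteristic zero.
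\end{rem}

\begin{cor}\label{prime}
The algebra $\Eb$ satisfies the ascending chain condition on two-sided ideals. The intersection of any infinite family of the $I_\bN$ is zero. The prime ideals of $\Eb$ are $0$ and the $I_\bN$, and all of them are completely prime.
\end{cor}
\begin{proof}
Only the zero ideal needs a comment. If $xy=0$, then each $I_\bN$ contains $x$ or $y$. So one of the two elements lies in infinitely many $I_\bN$, and it is zero.
\end{proof}

\section{Spherical double affine Hecke algebras}\label{sh}
In this section we work over the field of rational functions $\C(q_1,q_3)$, as in \cite[Section 5]{FFJMM}. We recall that the surjection $\Eb\to S\ddot H_N$ is defined there through a module $W^N(1)$, which is identified with the faithful polynomial representation of $S\ddot H_N$.

Define $\varepsilon_k^\pm\in\Ga$ by
\[
\sum_{k\ge0}\varepsilon_k^\pm u^k=\exp\Bigl(\sum_{r>0}(1-q_1^{\pm r})\,p_{\pm r}\frac{(-u)^r}r\Bigr).
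\]
On $W^N(1)$ they act, up to powers of $q_3$, as the elementary symmetric functions of $Y_1^{\pm1},\dots,Y_N^{\pm1}$.

\begin{thm}\label{daha}
For $N\ge1$, the kernel of $\Eb\to S\ddot H_N$ is $I_{(N,0,0)}$. It is generated by the single element $\varepsilon_N^+\varepsilon_N^--1$. Moreover,
\[
\Eb/(\varepsilon^+_{N+1})\simeq \C(q_1,q_3)\times S\ddot H_1\times\dots\times S\ddot H_N.
\]
\end{thm}
\begin{proof}
The algebra $\Ga$ acts diagonally on $W^N(1)$, with weights $\sum_{i=1}^Nq_1^{\lambda_i}q_3^{i-1}R_1$. So the kernel is a proper ideal containing $\fp_{(N,0,0)}$. By Theorem \ref{main} it is $I_{(N,0,0)}$.

By the same theorem, a nonzero $\gamma\in\Ga$ generates the intersection of those $I_\bN$ for which $\gamma$ vanishes on $Z_\bN$. At the point $\sum x_iR_{a_i}$, formula \eqref{pr} and the $q$-binomial theorem give
\[
\sum_k\varepsilon_k^+u^k=\prod_i\sum_{k\ge0}b_{k,a_i}(x_iu)^k,\qquad
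b_{k,a}=\prod_{j=0}^{k-1}\frac{q_a^j-q_1}{1-q_a^{j+1}}.
\]
For $\varepsilon^-_k$ one inverts all the $x_i$ and $q_a$. A factor of colour $1$ equals $1+x_iu$. For $a=2,3$, all the $b_{k,a}$ are nonzero. Hence $\varepsilon^+_{N+1}$ vanishes on $Z_\bN$ exactly when $\bN=(N',0,0)$ with $N'\le N$. This proves the last assertion.

Suppose that $\varepsilon_N^+\varepsilon_N^-=1$ on $Z_\bN$. Then $\varepsilon^+_N$ is a nonzero monomial in the $x_i$. If all the colours are $1$, this forces $\bN=(N,0,0)$, and in that case the relation does hold.

Suppose instead that some $x_i$ has colour $a\ne1$. If there were another variable $x_j$, then both $x_i^N$ and $x_i^{N-1}x_j$ would occur in $\varepsilon_N^+$. So $x_i$ is the only variable, and
\[
\varepsilon_N^+\varepsilon_N^-=b_{N,a}(q_1,q_a)\,b_{N,a}(q_1^{-1},q_a^{-1}).
\]
This rational function of the independent variables $q_1,q_a$ vanishes at $q_1=1$, so it is not equal to $1$.
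\end{proof}

\begin{rem}
For numerical parameters satisfying \eqref{generic}, the same proof shows that $I_{(N,0,0)}$ is generated by the two elements $\varepsilon^+_{N+1}$ and $\varepsilon_N^+\varepsilon_N^--1$.
\end{rem}

\section{Further directions}\label{further}
Theorems \ref{simple} and \ref{main} describe the ideals in all central quotients under the assumption \eqref{generic}. We have not treated multiplicatively dependent parameters, and the answer there has to be different. For instance, let $q_1^{1-r}q_3^{k+1}=1$ as in \cite[Section 6]{FFJMM}, and let $N>k$. The symmetric polynomials which satisfy the wheel condition form a proper nonzero submodule of the polynomial representation. Multiplication by any of them kills the quotient, so $S\ddot H_N$ is not simple. In our argument, the rows of Section \ref{tame} are lost once $\La$ has rank less than two.

It would also be interesting to know whether all the algebras $\Eb/I_\bN$ are noetherian, and whether each is the spherical subalgebra of an algebra of Hecke type.

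\end{document}
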